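\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}

\newcommand{\tf}{\tau_{\rm foam}}
\newcommand{\lP}{\ell_{\rm P}}
\newcommand{\tP}{t_{\rm P}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{The Darkness of the Sky as a Probe of Spacetime Foam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-varying spacetime foam delays light by a fluctuating amount. The
resulting distortion of astrophysical spectra was recently used to bound the
foam exponent: $\alpha\gtrsim0.63$ for correlation times
$\tf\ll10^{-22}$\,s, and $\alpha\gtrsim0.74$ for
$\tf\lesssim4\times10^{-28}$\,s. We show that the same delay, acting on the
electromagnetic vacuum, makes the sky glow. Within the ray approximation that
underlies those bounds, we derive the spectrum of the glow and a sum rule for
its energy density $\rho$, both to all orders in the delay. If early and late
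arrivals are equally likely, a jitter of variance $\sigma_t^2$ gives
$\rho\geq\hbar\sigma_t^2/(120\pi^2c^3\tf^6)$, whatever the shape of its
autocorrelation. The measured extragalactic background then excludes every
$\alpha\leq1$ for $\tf<2.4\times10^{-23}$\,s, and the holographic value
$\alpha=2/3$ for $\tf<1.1\times10^{-16}$\,s. The latter range is eleven orders
of magnitude wider than the previous spectroscopic one. At leading order, the
MeV background extends the exclusion of $\alpha\leq1$ to
$1.1\times10^{-22}$\,s. Markovian foam whose spectrum extends to $100$\,GeV
obeys $\alpha\gtrsim0.80$ for every $\tf$ up to the Hubble time. A
leading-order calculation in three dimensions shows that a weaker bound
survives diffraction, even for Planck-size cells. The bounds require foam that
can supply energy, as a classical random metric does, and do not apply to
static foam.
\end{abstract}

\maketitle

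\section{Introduction}
\label{sec:intro}

If the metric is subject to quantum uncertainty, as Wheeler
proposed~\cite{Wheeler1955}, the time light takes to cross a given distance is
not sharply defined. The uncertainty is tiny over one Planck length,
$\lP=c\tP=1.616\times10^{-35}$\,m, but it may build up over an astronomical
path. The $\alpha$-foam model~\cite{NgVanDam1994,NgPerlman2022} describes the
buildup over a comoving distance $D$ by the flight-time variance
\begin{equation}
  \sigma_t^2(D)=A_\alpha\,\tP^2\left(D/\lP\right)^{2(1-\alpha)} ,
  \label{eq:alpha}
\end{equation}
in which we make the usual choice $A_\alpha=1$. The cases of interest run from
the random walk, $\alpha=1/2$, through holographic foam,
$\alpha=2/3$~\cite{Karolyhazy1966,NgVanDam1994}, to $\alpha=1$. In the last
case nothing accumulates, and the foam has been regarded as beyond the reach
of astronomy~\cite{Perlman2015}.

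Most tests use the corrugation of wavefronts~\cite{LieuHillman2003}. The
strongest imaging limit, $\alpha\gtrsim0.72$, follows from the detection of
distant TeV sources~\cite{Perlman2015}. Its interpretation is disputed in two
ways. Steinbring and Ng~\cite{SteinbringNg2026} treat the instrumental
response differently and find $0.650\leq\alpha\leq0.735$ from GRB\,221009A.
Chen, Wen, and Ma~\cite{ChenWenMa2014} show that diffraction suppresses the
phase fluctuation by $\lP/\lambda$ when the foam cells are Planck-sized.

Spectra probe the variation of the delay in
time~\cite{DiStefano2001,ThompsonFord2006,Cooke2020}. The closest work to ours
is that of Kim, Nugent, and Wang~\cite{KNW2026}, hereafter KNW. They describe
the foam as a stationary random warp of the time argument of the field, and
find that a source keeps a fraction $e^{-\sigma_\phi^2}$ of its flux in a
coherent core, where $\sigma_\phi^2=\omega^2\sigma_t^2$. The rest moves into a
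broad pedestal. They obtain $\alpha\gtrsim0.52$ from the cosmic microwave
background (CMB), and $\alpha\gtrsim0.63$ from the MeV line of GRB\,221009A
provided $\tf\ll10^{-22}$\,s. The survival of the TeV photons of that burst
gives $\alpha\gtrsim0.74$--$0.75$ provided $\tf\lesssim4\times10^{-28}$\,s.
Only this last bound excludes holographic foam.

All of these tests look for damage to light from a source, and at high
energies they need $\sigma_\phi^2\gtrsim1$. We look instead for light that the
foam creates. A time warp mixes positive and negative frequencies and so
produces photon pairs from the vacuum. We find that fast foam puts at least
$\sigma_\phi^2/2$ photons into each mode of frequency $\omega$. At $37$\,MeV
the observed sky holds fewer than $10^{-49}$ photons per mode, and this small
number is the origin of the improvement.

The mechanism is that of the moving mirror. Moore~\cite{Moore1970} and Fulling
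and Davies~\cite{FullingDavies1976} established the effect, and the latter
expressed the one-dimensional energy flux as a Schwarzian derivative. The
spectrum for a weak oscillation is given in Ref.~\cite{Lambrecht1996}.
Particle creation by inhomogeneous and stochastic metrics is also well
known~\cite{Frieman1989,HuShiokawa1998,Garani2025}, as is the tendency of
fundamental noise to generate energy~\cite{Banks1984}. The idea of testing
hazy spacetime by its radiation goes back to Di\'osi and
Luk\'acs~\cite{DiosiLukacs1993} and has recently been pursued
underground~\cite{Bortolotti2026}. In that work the emitters are charged
particles, and the noise is specific to the K\'arolyh\'azy model. Our
contribution is an inequality between the brightness of the sky and the two
parameters $\sigma_t$ and $\tf$, valid for any autocorrelation and any
strength of the jitter, together with the limits on $\alpha$ that follow.

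Section~\ref{sec:model} defines the model and lists our assumptions.
Section~\ref{sec:g1} computes the first-order coherence of the warped vacuum.
Section~\ref{sec:spec} converts it into a spectrum, an energy sum rule, and
the main inequality. Section~\ref{sec:sources} compares these with the
measured backgrounds, and Section~\ref{sec:conclusions} discusses the scope of
the results. Appendix~\ref{app:3d} includes diffraction, and
Table~\ref{tab:notation} lists the notation.

\section{Spacetime Foam Model}
\label{sec:model}

\subsection{Arrival-Time Jitter from a Metric}

We first obtain the time warp from Maxwell's equations, since the answer fixes
how it acts on the vacuum. Take
\begin{equation}
  ds^2=-c^2dt^2+N^2(t,\mathbf{x})\,d\mathbf{x}^2 ,
  \label{eq:metric}
\end{equation}
with $N>0$ random. Maxwell's equations are conformally invariant, so cosmic
expansion is included by reading $t$ and $\mathbf{x}$ as conformal time and
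comoving position, normalized today. In a transverse patch over which the foam
is coherent, $N=N(t,z)$. We set $N=1$ outside the path $0<z<D$. Each
transverse component $A(t,z)$ of the vector potential obeys
\begin{equation}
  \partial_t\!\left(N\partial_tA\right)=c^2\,\partial_z\!\left(N^{-1}\partial_zA\right).
  \label{eq:maxwell}
\end{equation}
Any $A$ that is constant along the rays $dt/dz=N/c$ satisfies
$N\partial_tA=-c\,\partial_zA$. Both sides of Eq.~\eqref{eq:maxwell} then
equal $-c\,\partial_t\partial_zA$, so such an $A$ is an exact solution at every
wavelength.

Label each ray by its entry time plus the mean flight time, and let $u(t)$ be
the label of the ray that arrives at time $t$. With primes denoting time
derivatives and $E=-A'$,
\begin{equation}
  A_{\rm obs}(t)=A_{\rm in}\big(u(t)\big),\qquad
  E_{\rm obs}(t)=u'(t)\,E_{\rm in}\big(u(t)\big),\qquad
  u(t)=t-\delta t(t).
  \label{eq:warp}
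\end{equation}
Differentiating the ray equation with respect to the label gives
\begin{equation}
  u'=\exp\!\left[-\frac1c\int_0^D\partial_tN\,dz\right]>0 ,
  \label{eq:monotone}
\end{equation}
where the integral follows the ray. Signals therefore arrive in the order in
which they were sent.

Equation~\eqref{eq:warp} is the warp of KNW, applied to the potential instead
of the electric field. A wave $A_{\rm in}=e^{-i\omega u}$ has the mean
$e^{-i\omega t}\av{e^{i\omega\delta t}}$ at the observer, so the coherent core
that KNW constrain is unchanged. The factor $u'$ does change the energy
budget: the mean intensity of a stationary source is multiplied by
$\av{u'^2}=1+\av{\delta t'^2}$. A fluctuating metric does work on the field.

\subsection{Statistics of the Jitter}

Let $\delta t$ be stationary, with zero mean and variance $\sigma_t^2$. We
define its autocorrelation $C$, spectrum $S$, and spectral moments $m_k$ by
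\begin{equation}
  \av{\delta t(t)\,\delta t(t+\tau)}=\sigma_t^2C(\tau)
  =\int_{-\infty}^{\infty}\frac{d\Omega}{2\pi}\,S(\Omega)\cos\Omega\tau,
  \qquad
  m_k=\frac1{\sigma_t^2}\int_{-\infty}^{\infty}\frac{d\Omega}{2\pi}\,|\Omega|^kS(\Omega).
\end{equation}
The differential jitter $\Delta(\tau)=\delta t(t+\tau)-\delta t(t)$ has
variance $2\sigma_t^2[1-C(\tau)]$. We define $\tf$ as the first lag at which
$C=1/e$, which agrees with the exponential model of KNW.

Decorrelation requires power at high frequency. Averaging the inequalities
$1-\cos x\leq0.725|x|$ and $1-\cos x\leq x^2/2$ over the spectrum at
$x=\Omega\tf$, and then using Jensen's inequality, gives
\begin{equation}
  m_1\geq\frac{0.87}{\tf},\qquad
  m_2\geq\frac{2(1-e^{-1})}{\tf^2},\qquad
  m_6\geq m_2^3>\frac{2}{\tf^6}.
  \label{eq:moments}
\end{equation}
Our general bounds use nothing else about the shape of $C$. They rest on three
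assumptions.

\paragraph*{Assumption (i): ray propagation.}
Equation~\eqref{eq:warp} holds for each transverse mode and polarization, with
the same statistics in all directions. This is the neglect of diffraction also
adopted by KNW, and Appendix~\ref{app:3d} relaxes it. We take $\ln u'$ to be
smooth, with enough finite moments that derivatives and averages commute. A
rough process is to be smoothed at some short scale, on which our main
inequality does not depend.

\paragraph*{Assumption (ii): no preferred sign.}
The distribution of $\Delta(\tau)$ is symmetric about zero. This is the only
feature of the Gaussian law of KNW that we keep.

\paragraph*{Assumption (iii): ordinary incoming light.}
The quantized field entering the path is independent of the jitter and is in a
stationary mixture of coherent states. This covers the vacuum and all thermal
or chaotic light.

\subsection{Ordering of Signals}

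Equation~\eqref{eq:monotone} says that $\Delta(\tau)<\tau$ for $\tau>0$. By
Assumption~(ii), $\Delta(\tau)>-\tau$ also holds with probability one.
Taking $\tau\to0$ and $\tau=\tf$ in turn, we find
\begin{equation}
  0<u'\leq2,\qquad \sigma_t\leq0.89\,\tf .
  \label{eq:ordering}
\end{equation}
Holographic foam has $\sigma_t=5.8\times10^{-24}$\,s at the distance of
GRB\,221009A, and so needs $\tf\geq6.5\times10^{-24}$\,s. The models with
$\alpha=2/3$ and $\tf\lesssim4\times10^{-28}$\,s that TeV survival excludes
thus cannot arise from the metric~\eqref{eq:metric} at all. A test of
holographic foam that does arise from it must reach much longer correlation
times.

\section{First-Order Coherence of the Vacuum}
\label{sec:g1}

\subsection{Exact Correlation Function}

For one transverse mode and polarization we write
\begin{equation}
  A_{\rm in}(u)=\int_0^\infty d\omega\,\sqrt{\frac{\hbar}{4\pi\omega}}
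  \left(a_\omega e^{-i\omega u}+a_\omega^\dagger e^{i\omega u}\right),
  \qquad [a_{\omega_1},a^\dagger_{\omega_2}]=\delta(\omega_1-\omega_2).
  \label{eq:modes}
\end{equation}
The commutator $[A_{\rm in}(u_1),A_{\rm in}(u_2)]$ is proportional to
${\rm sgn}(u_1-u_2)$, which an increasing $u(t)$ preserves. Hence
$A_{\rm obs}(t)$ has an expansion of the same form, and this defines the
photons that the observer counts. If their mean number per mode is
$n(\omega)\geq0$, the normally ordered correlation function is
\begin{equation}
  G(\tau)\equiv\av{:\!E_{\rm obs}(t+\tau)E_{\rm obs}(t)\!:}
  =\frac{\hbar}{2\pi}\int_0^\infty d\omega\,\omega\,n(\omega)\cos\omega\tau .
  \label{eq:WK}
\end{equation}

In the incoming vacuum, Eq.~\eqref{eq:modes} gives
$\av{E_{\rm in}(u_1)E_{\rm in}(u_2)}=-\hbar/[4\pi(u_1-u_2-i0)^2]$. Normal
ordering subtracts the same function of the observer's
time~\cite{FullingDavies1976,Fabbri2004}. Using Eq.~\eqref{eq:warp} and
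averaging over the foam,
\begin{equation}
  G_{\rm vac}(\tau)=-\frac{\hbar}{4\pi}
  \av{\frac{u'(t+\tau)\,u'(t)}{[u(t+\tau)-u(t)]^2}-\frac1{\tau^2}} .
  \label{eq:Gvac}
\end{equation}
We call the corresponding occupation number $n_{\rm vac}(\omega)$ the glow.

Real sources cannot cancel the glow. A coherent state adds a classical wave to
the vacuum field, and the cross terms vanish because the vacuum field has zero
mean. By Assumption~(iii), $G$ is therefore $G_{\rm vac}$ plus the
autocorrelation of a classical stationary signal, whose spectrum is
nonnegative. Thus
\begin{equation}
  n(\omega)\geq n_{\rm vac}(\omega)\quad\text{at every frequency.}
  \label{eq:floor}
\end{equation}

\subsection{Short-Lag Expansion}

Let $w=\ln u'$, and let
\begin{equation}
  \Sigma=w''-\tfrac12w'^2
\end{equation}
be the Schwarzian derivative of $u$. The expansion of the kernel in
Eq.~\eqref{eq:Gvac} in terms of $\Sigma$ is classical~\cite{Aharonov1969}, and
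we derive the terms we need. Direct differentiation shows that $e^{-w/2}$ and
$u\,e^{-w/2}$ both solve $y''=-\tfrac12\Sigma y$. At fixed $t$, so does
\begin{equation}
  \psi(\tau)=\frac{u(t+\tau)-u(t)}{\sqrt{u'(t+\tau)\,u'(t)}},
\end{equation}
with $\Sigma$ evaluated at $t+\tau$, $\psi(0)=0$, and $\psi'(0)=1$. The
power-series solution is
\begin{equation}
  \psi=\tau\left[1-\frac{\Sigma}{12}\tau^2-\frac{\Sigma'}{24}\tau^3
  +\left(\frac{\Sigma^2}{480}-\frac{\Sigma''}{80}\right)\tau^4+O(\tau^5)\right],
\end{equation}
with coefficients evaluated at $t$. The kernel is then
\begin{equation}
  \frac1{\psi^2}-\frac1{\tau^2}
  =\frac{\Sigma}{6}+\frac{\Sigma'}{12}\tau
  +\left(\frac{\Sigma^2}{60}+\frac{\Sigma''}{40}\right)\tau^2+O(\tau^3).
\end{equation}
Total derivatives of stationary quantities average to zero, which leaves
\begin{equation}
  G_{\rm vac}(\tau)=\frac{\hbar}{48\pi}\av{w'^2}
  -\frac{\hbar}{240\pi}\av{\Sigma^2}\tau^2+o(\tau^2).
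  \label{eq:Gshort}
\end{equation}

\section{Implications for the Sky Spectrum}
\label{sec:spec}

\subsection{Energy Sum Rule}

Since $n_{\rm vac}\geq0$, the Taylor coefficients of Eq.~\eqref{eq:WK} at
$\tau=0$ are the frequency moments of the glow. Comparison with
Eq.~\eqref{eq:Gshort} yields
\begin{equation}
  \int_0^\infty\omega\,n_{\rm vac}\,d\omega=\frac{\av{w'^2}}{24},
  \qquad
  \int_0^\infty\omega^3n_{\rm vac}\,d\omega=\frac{\av{\Sigma^2}}{60}.
  \label{eq:sumrules}
\end{equation}
The first relation is the averaged Fulling--Davies flux. As a check on the
second, the map $u=-e^{-\kappa t}/\kappa$ has $\Sigma=-\kappa^2/2$ and
produces the Planck spectrum $n=(e^{2\pi\omega/\kappa}-1)^{-1}$. Both sides
are then $\kappa^4/240$.

An isotropic field with two polarizations has $\omega^2d\omega/\pi^2c^3$ modes
per unit volume. The second relation therefore gives the energy density of the
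glow,
\begin{equation}
  \rho_{\rm vac}=\frac{\hbar}{\pi^2c^3}\int_0^\infty\omega^3n_{\rm vac}\,d\omega
  =\frac{\hbar\av{\Sigma^2}}{60\pi^2c^3}.
  \label{eq:rho}
\end{equation}
No expansion in the strength of the jitter has been made.

\subsection{Lower Bound on the Glow}

It remains to bound $\av{\Sigma^2}$ by the two-point statistics of $\delta t$.
The product $w''w'^2$ is a total derivative, so
\begin{equation}
  \av{\Sigma^2}=\av{w''^2}+\tfrac14\av{w'^4}\geq\av{w''^2}.
  \label{eq:step1}
\end{equation}
Next, $-\delta t'''=u'''=e^{w}(w''+w'^2)$. Stationarity of $e^{2w}w'^3$
implies $\av{e^{2w}w''w'^2}=-\tfrac23\av{e^{2w}w'^4}$, and hence
\begin{equation}
  \sigma_t^2m_6=\av{(\delta t''')^2}
  =\av{e^{2w}\left(w''^2-\tfrac13w'^4\right)}\leq4\av{w''^2}.
  \label{eq:step2}
\end{equation}
The last step uses $e^w\leq2$, from Eq.~\eqref{eq:ordering}. Combining
Eqs.~\eqref{eq:rho}--\eqref{eq:step2} with Eq.~\eqref{eq:moments} gives our
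main result,
\begin{equation}
  \rho_{\rm vac}\;\geq\;\frac{\hbar\,\sigma_t^2m_6}{240\pi^2c^3}
  \;\geq\;\frac{\hbar\,\sigma_t^2}{120\pi^2c^3\,\tf^6}.
  \label{eq:main}
\end{equation}
It holds for every autocorrelation and for weak and strong jitter alike. The
constant is close to optimal. A weak sinusoidal jitter of random phase has
$\tf=\arccos(1/e)/\Omega$, and its glow exceeds the right-hand side by a
factor of only $5.8$.

\subsection{Spectrum of the Glow}

The kernel in Eq.~\eqref{eq:Gvac} equals
$\partial_{t_1}\partial_{t_2}\ln\{[u(t_1)-u(t_2)]/(t_1-t_2)\}$ at
$t_1=t+\tau$, $t_2=t$. It follows that $G_{\rm vac}=-(\hbar/4\pi)L''$, where
$L$ is the even function below. Inverting Eq.~\eqref{eq:WK} and integrating
twice by parts gives the exact spectrum
\begin{equation}
  n_{\rm vac}(\omega)=\frac{\omega}{\pi}\int_0^\infty L(\tau)\cos\omega\tau\,d\tau,
  \qquad
  L(\tau)=-\av{\ln\!\left[1-\frac{\Delta(\tau)}{\tau}\right]}.
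  \label{eq:nexact}
\end{equation}

For weak jitter, $|\delta t'|\ll1$, the leading term is
$L=\sigma_t^2[1-C(\tau)]/\tau^2$. Write $(x)_+=\max(x,0)$. The integral
$\int_0^\infty(1-\cos\Omega\tau)\cos(\omega\tau)\,d\tau/\tau^2
=\tfrac{\pi}{2}(|\Omega|-\omega)_+$ then gives
\begin{equation}
  n_{\rm vac}(\omega)=\int_\omega^\infty\frac{d\Omega}{2\pi}\,
  \omega\,(\Omega-\omega)\,S(\Omega).
  \label{eq:nweak}
\end{equation}
Each foam frequency $\Omega$ is shared between two photons, with the parabolic
spectrum of a vibrating mirror~\cite{Lambrecht1996}. Because
$(x)_+\geq x$, we have
$n_{\rm vac}\geq\tfrac12\sigma_t^2\,\omega(m_1-\omega)$.
Equation~\eqref{eq:moments} ensures $m_1\geq2\omega$ when
$\omega\tf\leq0.43$. With Eq.~\eqref{eq:floor}, this gives at leading order
\begin{equation}
  \sigma_\phi^2(\omega)=\omega^2\sigma_t^2\leq2\,n(\omega)
  \qquad\text{for }\omega\tf\leq0.43 .
  \label{eq:single}
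\end{equation}
The exponent that suppresses the coherent core is thus at most twice the
occupation number of blank sky at the same frequency.

\subsection{Core Suppression by Quantum Foam}
\label{sec:quantum}

One might hope to keep the core suppression and avoid the glow by making the
foam a quantum system. Let $\delta t$ be a stationary operator, with spectral
weight $S_+(\Omega)$ for giving energy $\hbar\Omega>0$ to the field and
$S_-(\Omega)$ for taking it. Classical noise has $S_+=S_-=S$. To first order
$A_{\rm obs}=A_{\rm in}-\delta t\,A_{\rm in}'$, so the observer's annihilation
operator is
\begin{equation}
  b_\omega=a_\omega+i\int_0^\infty\frac{d\omega_1}{2\pi}\sqrt{\omega\omega_1}
  \left[\widetilde{\delta t}(\omega-\omega_1)\,a_{\omega_1}
  -\widetilde{\delta t}(\omega+\omega_1)\,a^\dagger_{\omega_1}\right],
\end{equation}
where $\widetilde{\delta t}(\Omega)=\int dt\,e^{i\Omega t}\delta t(t)$. A
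process linking $\omega$ and $\omega_1$ therefore has probability
$\omega\omega_1S_\pm\,d\omega_1/2\pi$. Pair creation takes energy from the
foam, so Eq.~\eqref{eq:nweak} holds with $S$ replaced by $S_+$.

A beam at frequency $\omega$ loses photons by scattering up and down in
frequency, and gains them by stimulated pair creation. Its net fractional loss
at leading order is
\begin{equation}
  \chi(\omega)=\int_0^\infty\frac{d\Omega}{2\pi}\,\omega
  \left[(\omega+\Omega)S_++(\omega-\Omega)_+S_--(\Omega-\omega)_+S_+\right].
\end{equation}
For classical noise $\chi=\omega^2\sigma_t^2$, which is the deficit found by
KNW. For $\Omega>\omega$ the integrand reduces to $2\omega^2S_+$, and $S_-$
drops out. By Eq.~\eqref{eq:nweak}, the part of $\chi$ due to
$\Omega\geq2\omega$ is then at most $2n_{\rm vac}(\omega)$, in any stationary
state of the foam. Foam in its ground state has $S_+=0$ and does not glow, but
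its fast fluctuations do not suppress the core either.

\section{Diffuse Backgrounds}
\label{sec:sources}

We require only that the glow not exceed the total observed background, with
no subtraction of known sources. The resulting limits are ceilings and involve
no fit. For direct comparison with KNW we use the path length to GRB\,221009A,
$D=0.65$\,Gpc, for which $\ln(D/\lP)=138.4$. A longer path would strengthen
the limits.

\subsection{Total Extragalactic Background}
\label{sec:bolometric}

The CMB contains $0.26$\,eV\,cm$^{-3}$. The infrared and optical backgrounds
each add a few percent of this, and the other bands add much
less~\cite{Hill2018}. We adopt
\begin{equation}
  \rho_{\rm vac}\leq\rho_{\rm sky}=0.30\ {\rm eV\,cm^{-3}}
  =4.8\times10^{-14}\ {\rm J\,m^{-3}} .
  \label{eq:rhosky}
\end{equation}
Equation~\eqref{eq:main} becomes
\begin{equation}
  \sigma_t^2m_6\leq2.9\times10^{49}\ {\rm s^{-4}},\qquad
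  \sigma_t\leq\tP\left(\frac{\tf}{\tau_1}\right)^{3},\qquad
  \tau_1\equiv\left(\frac{\hbar\,\tP^2}{120\pi^2c^3\rho_{\rm sky}}\right)^{1/6}
  =2.4\times10^{-23}\ {\rm s}.
  \label{eq:sigmabound}
\end{equation}
Inserting Eq.~\eqref{eq:alpha}, we obtain
\begin{equation}
  \alpha\geq1-\frac{3\ln(\tf/\tau_1)}{\ln(D/\lP)} .
  \label{eq:alphabound}
\end{equation}

Table~\ref{tab:bounds} lists representative values. Every $\alpha\leq1$ is
excluded for $\tf<\tau_1$. Holographic foam is excluded for
\begin{equation}
  \tf<\tau_1\,(D/\lP)^{1/9}=1.1\times10^{-16}\ {\rm s}.
\end{equation}
The bound exceeds the best KNW value, $0.75$, up to
$\tf\approx2\times10^{-18}$\,s. It exceeds the imaging value $0.72$ up to
about $10^{-17}$\,s, and the KNW bound from the CMB up to about
$10^{-13}$\,s. At $\tf=4\times10^{-28}$\,s, the survival of $3$\,TeV photons
allows $\sigma_t\sim2\times10^{-28}$\,s, which is thirty orders of magnitude
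above our limit.

\begin{table}[!htb]
\caption{Upper limit on the jitter and lower limits on $\alpha$ for
$D=0.65$\,Gpc. The second column is the best applicable bound of
KNW~\cite{KNW2026}. The last column includes diffraction by Planck-size cells
[Eq.~\eqref{eq:main3d} with $q_*=2/\lP$], which the other columns neglect.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$\tf$ [s] & $\alpha$, KNW & $\sigma_t$ [s], Eq.~\eqref{eq:sigmabound}
 & $\alpha$, Eq.~\eqref{eq:alphabound} & $\alpha$, Planck cells\\
\hline
$\tP$ & $0.74$ & $6\times10^{-106}$ & $>1$ & $>1$\\
$4\times10^{-28}$ & $0.74$ & $2.4\times10^{-58}$ & $>1$ & $0.968$\\
$10^{-23}$ & $0.63$ & $3.8\times10^{-45}$ & $>1$ & $0.675$\\
$10^{-20}$ & $0.52$ & $3.8\times10^{-36}$ & $0.869$ & --\\
$10^{-18}$ & $0.52$ & $3.8\times10^{-30}$ & $0.770$ & --\\
$10^{-16}$ & $0.52$ & $3.8\times10^{-24}$ & $0.670$ & --\\
$10^{-14}$ & $0.52$ & $3.8\times10^{-18}$ & $0.570$ & --\\
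\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph*{Validity and caveats.}
Equation~\eqref{eq:rhosky} presumes that the radiated energy stays in the
photon background. Intergalactic space is essentially transparent over this
path below about $100$\,GeV. That is far above the typical glow energy
$\hbar/\tf$, which is less than $30$\,MeV when $\tf>\tau_1$. Photons absorbed
at higher energies return their energy to the gamma-ray background through
cascades~\cite{Berezinsky1975}.

The exclusion of faster foam does not rely on a long transparent path. For
$\alpha\leq1$ we have $\sigma_t\geq\tP$ on any path longer than $\lP$, so
$\rho_{\rm vac}\geq(\tau_1/\tf)^6\rho_{\rm sky}$ independently of $D$. For
$\tf\leq10^{-26}$\,s this is more than $10^{16}$ times the critical density.

The limits are also insensitive to gaps in the photometry, such as the extreme
ultraviolet. A factor of ten in $\rho_{\rm sky}$ or $A_\alpha$ moves $\alpha$
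by $0.008$. Replacing $\rho_{\rm sky}$ by the entire critical density,
$4.8\times10^3$\,eV\,cm$^{-3}$, lowers Eq.~\eqref{eq:alphabound} by $0.035$
and shortens its thresholds in $\tf$ by a factor of five.

\subsection{X-Ray and Gamma-Ray Background}
\label{sec:gamma}

The sky is far darker at high energies than in the microwave band, and
Eq.~\eqref{eq:single} takes advantage of this. That relation assumes weak
jitter, which the exact bound already enforces in the mean square.
Equations~\eqref{eq:moments} and \eqref{eq:sigmabound} give
$\av{\delta t'^2}=\sigma_t^2m_2\leq\sigma_t^2m_6/m_2^2<2\times10^{-29}$ for
$\tf\leq3\times10^{-20}$\,s.

Gruber \textit{et al.}~\cite{Gruber1999} fit the diffuse intensity from
$3$\,keV to $100$\,GeV. With the photon energy $\mathcal{E}=\hbar\omega$ in
keV and $I$ in keV\,keV$^{-1}$\,cm$^{-2}$\,s$^{-1}$\,sr$^{-1}$, their fit is
\begin{equation}
  I=\begin{cases}
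  7.877\,\mathcal{E}^{-0.29}e^{-\mathcal{E}/41.13}, & \mathcal{E}<60,\\[2pt]
  0.0259\,(\mathcal{E}/60)^{-5.5}+0.504\,(\mathcal{E}/60)^{-1.58}
  +0.0288\,(\mathcal{E}/60)^{-1.05}, & \mathcal{E}>60 .
  \end{cases}
\end{equation}
In these units the occupation number is
$n=h^3c^2I/2\mathcal{E}^3=3.18\times10^{-32}\,I/\mathcal{E}^3$. To allow for
systematic error we take twice this value as the ceiling $n_{\max}$.

The results are in Table~\ref{tab:gamma}. The background at $2.5$\,MeV gives
$\sigma_t\leq0.62\,\tP$, which excludes every $\alpha\leq1$ for
$\tf\leq1.1\times10^{-22}$\,s. This covers the whole regime of the two
gamma-ray-burst bounds of KNW. At $37$\,MeV their line-width fit allows
$\sigma_\phi^2\sim10^3$, whereas the background requires
$\sigma_\phi^2\lesssim10^{-49}$ for $\tf\leq7.6\times10^{-24}$\,s.

\begin{table}[!htb]
\caption{Single-frequency limits from Eq.~\eqref{eq:single}. Each row applies
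to all $\tf$ up to the value $0.43/\omega$ shown.}
\label{tab:gamma}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\mathcal{E}$ & $I$ & $n_{\max}$ & largest $\tf$ [s] & limit on $\sigma_t$ [s]
 & limit on $\alpha$\\
\hline
$10$\,keV & $3.2$ & $2.0\times10^{-34}$ & $2.8\times10^{-20}$ & $1.3\times10^{-36}$ & $0.877$\\
$2.5$\,MeV & $2.0\times10^{-3}$ & $8.0\times10^{-45}$ & $1.1\times10^{-22}$ & $3.3\times10^{-44}$ & $>1$\\
$37$\,MeV & $5.4\times10^{-5}$ & $6.7\times10^{-50}$ & $7.6\times10^{-24}$ & $6.5\times10^{-48}$ & $>1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Markovian Foam}
\label{sec:markov}

A specific autocorrelation can be bounded far more tightly than the worst
case. The worked example of KNW is $C=e^{-|\tau|/\tf}$, with
$S=2\sigma_t^2\tf/(1+\Omega^2\tf^2)$. Its sixth moment diverges, so the
spectrum must be cut off. Suppose that it holds up to a frequency
$\Omega_c\gg1/\tf$, and leave it unspecified beyond. Then
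\begin{equation}
  m_6\geq\frac{2\tf}{\pi}\int_0^{\Omega_c}\frac{\Omega^6\,d\Omega}{1+\Omega^2\tf^2}
  \simeq\frac{2\,\Omega_c^5}{5\pi\tf}.
\end{equation}
We take $\hbar\Omega_c=100$\,GeV, which is seventeen orders of magnitude below
the Planck energy and within the transparent band.
Equation~\eqref{eq:sigmabound} gives
\begin{equation}
  \sigma_t^2/\tf\leq2.8\times10^{-81}\ {\rm s}.
\end{equation}
Even at $\tf=H_0^{-1}=4.6\times10^{17}$\,s this means
$\sigma_t\leq3.6\times10^{-32}$\,s, or $\alpha\geq0.80$. Correlation times too
short to satisfy $\Omega_c\tf\gg1$ are covered by Eq.~\eqref{eq:alphabound}.
For this model, $\alpha\gtrsim0.80$ therefore holds at every $\tf$ up to the
Hubble time, including the quasi-static regime in which the bounds of KNW
vanish.

\section{Conclusions}
\label{sec:conclusions}

A metric that makes arrival times fluctuate also creates photons. In the ray
approximation their energy density is fixed exactly by the mean-square
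Schwarzian derivative of the time warp, and is bounded below in terms of
$\sigma_t$ and $\tf$ alone. In the regimes where spectroscopy gave
$\alpha\gtrsim0.63$ and $\alpha\gtrsim0.74$, the darkness of the sky excludes
the whole family $\alpha\leq1$. The exclusion of holographic foam extends from
$\tf\lesssim4\times10^{-28}$\,s to $\tf<1.1\times10^{-16}$\,s. These limits
need no model of a source spectrum or of the pedestal.

They also sharpen the comparison with imaging. If the window
$0.650\leq\alpha\leq0.735$ of Ref.~\cite{SteinbringNg2026} reflects real foam
of the kind modeled here, Eq.~\eqref{eq:alphabound} requires
$\tf\gtrsim5\times10^{-18}$\,s. This is ten orders of magnitude longer than
KNW inferred, and about $10^{26}$ Planck times.

Three kinds of foam remain open. The first is static foam, or slow foam with
no high-frequency tail, for which imaging is still the better probe. The
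second is quantum foam in its ground state, which cannot radiate.
Section~\ref{sec:quantum} shows that its fast fluctuations produce no core
suppression at leading order either. The third is foam whose spatial structure
suppresses pair creation. Small cells alone weaken the bound by a calculable
factor, and Appendix~\ref{app:3d} shows that they do not rescue classical foam
that refreshes every Planck time. A spectrum confined to spacelike wave
vectors, however, creates no pairs at leading order. Models with nonlocal
correlations, such as that of Ref.~\cite{LeeZurekChen2024}, need a separate
calculation.

\section*{Data availability}
No new data were produced. All numerical values follow from the formulas in
the text and the published backgrounds of Refs.~\cite{Hill2018,Gruber1999}.

\appendix

\section{Transverse Structure and Diffraction}
\label{app:3d}

Here we drop Assumption~(i) and let the metric~\eqref{eq:metric} vary in all
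three spatial directions. We set $\hbar=c=1$, write $1/N=1-\varphi$, and work
to leading order in $\varphi$. This is a time-dependent version of the
random-index model of Ref.~\cite{ChenWenMa2014}. Let $\varphi$ be a classical,
stationary, homogeneous, and isotropic field of zero mean, with
\begin{equation}
  \av{\varphi(t,\mathbf{x})\varphi(0,\mathbf{0})}
  =\int\frac{d\Omega\,d^3q}{(2\pi)^4}\,P(\Omega,q)\,
  e^{-i\Omega t+i\mathbf{q}\cdot\mathbf{x}} .
\end{equation}

The delay along a ray is $\delta t(t)=\int_0^D\varphi(t-D+z,z\hat{\mathbf z})\,dz$.
For $D$ much longer than the correlation scales, the integral selects
$q_z=\Omega$, and
\begin{equation}
  S(\Omega)=D\int\frac{d^2q_\perp}{(2\pi)^2}\,P\Big(\Omega,\sqrt{\Omega^2+q_\perp^2}\Big)
  =\frac{D}{2\pi}\int_{|\Omega|}^\infty q\,P(\Omega,q)\,dq .
  \label{eq:S3d}
\end{equation}
We define $\sigma_t$ and $\tf$ from this spectrum as before. The variance is
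now proportional to $D$, with a free amplitude. In this appendix $\alpha$
therefore denotes the exponent that reproduces $\sigma_t$ through
Eq.~\eqref{eq:alpha} at the chosen distance. This is the quantity that any
single-distance observation constrains.

In the metric~\eqref{eq:metric}, the Maxwell Hamiltonian density is the
flat-space one divided by $N$. The interaction is thus
$-\tfrac12\int\varphi\,(\mathbf{E}^2+\mathbf{B}^2)\,d^3x$, in terms of free
fields. In a volume $V$, the amplitude to create photons with wave vectors
$\mathbf{k}_1,\mathbf{k}_2$ and linear polarizations
$\mathbf{e}_1,\mathbf{e}_2$ has magnitude
\begin{equation}
  \frac{\sqrt{\omega_1\omega_2}}{2V}
  \left|\mathbf{e}_1\cdot\mathbf{e}_2
  +(\hat{\mathbf k}_1\times\mathbf{e}_1)\cdot(\hat{\mathbf k}_2\times\mathbf{e}_2)\right|
  \left|\tilde\varphi(\Omega,\mathbf{q})\right|,
\end{equation}
where $\Omega=\omega_1+\omega_2$ and $\mathbf{q}=\mathbf{k}_1+\mathbf{k}_2$.
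Let $\theta$ be the angle between the photons. The polarization factor is
$1+\cos\theta$ when both polarizations are normal to the plane of the pair or
both lie in it, and it vanishes in the mixed cases. Over a time $D$,
$\av{|\tilde\varphi|^2}=VDP$. Summing over the two polarization states and
counting each pair once gives
\begin{equation}
  \rho_{\rm vac}=D\int\frac{d^3k_1}{(2\pi)^32\omega_1}\frac{d^3k_2}{(2\pi)^32\omega_2}\;
  \Omega\,\big[\omega_1\omega_2(1+\cos\theta)\big]^2P(\Omega,q).
\end{equation}

At fixed $(\Omega,\mathbf{q})$ with $q<\Omega$, the invariant two-body phase
space is $1/8\pi$, and $d=\omega_1-\omega_2$ is uniform on $[-q,q]$. Also
$\omega_1\omega_2(1+\cos\theta)=(q^2-d^2)/2$, whose mean square is $2q^4/15$.
Hence
\begin{equation}
  \rho_{\rm vac}=\frac{D}{60\pi}\int_0^\infty\frac{d\Omega}{2\pi}\,\Omega
  \int_{q<\Omega}\frac{d^3q}{(2\pi)^3}\,q^4P(\Omega,q).
  \label{eq:rho3d}
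\end{equation}
This is the known rate of production by scalar metric
perturbations~\cite{Garani2025}, specialized to photons. What remains is to
connect it to the delay.

The delay samples $q>\Omega$ and the glow samples $q<\Omega$. We relate the two
by supposing that, for some wavenumber $q_*$ and all $\Omega>0$,
\begin{equation}
  P(\Omega,q)\geq P(\Omega,\Omega)\ \ \text{for }q\leq\Omega,
  \qquad
  2\int_\Omega^\infty q\,P(\Omega,q)\,dq\leq(q_*^2+\Omega^2)\,P(\Omega,\Omega).
  \label{eq:cells}
\end{equation}
These conditions describe cells of size about $1/q_*$. For example, let the
correlation factorize into spatial and temporal parts, as KNW assume, with an
arbitrary temporal part. The spatial factor $e^{-r^2/\ell^2}$ gives
$P\propto e^{-q^2\ell^2/4}$ and satisfies Eq.~\eqref{eq:cells} with
$q_*=2/\ell$. The factor $e^{-r/\ell}$ gives $P\propto(1+q^2\ell^2)^{-2}$ and
satisfies it with $q_*=1/\ell$.

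By the first condition, the inner integral of Eq.~\eqref{eq:rho3d} is at least
$\Omega^7P(\Omega,\Omega)/14\pi^2$. By the second condition and
Eq.~\eqref{eq:S3d}, $DP(\Omega,\Omega)\geq4\pi S(\Omega)/(q_*^2+\Omega^2)$.
Therefore
\begin{equation}
  \rho_{\rm vac}\geq\frac{1}{210\pi^2}\int_0^\infty\frac{d\Omega}{2\pi}\,
  \frac{\Omega^8S(\Omega)}{q_*^2+\Omega^2}
  \geq\frac{\sigma_t^2}{420\pi^2}\,\frac{m_2^3}{1+q_*^2/m_2}.
\end{equation}
The last step is Jensen's inequality for $x^4/(q_*^2+x)$, which is convex for
$x=\Omega^2\geq0$. Equation~\eqref{eq:moments} gives $m_2^3>2/\tf^6$ and
$1/m_2<\tf^2$. Restoring units,
\begin{equation}
  \rho_{\rm vac}\geq\frac{\hbar\,\sigma_t^2}{210\pi^2c^3\,\tf^6}\,
  \frac{1}{1+(q_*c\,\tf)^2}.
  \label{eq:main3d}
\end{equation}

For cells of size comparable to $c\tf$, this reproduces Eq.~\eqref{eq:main} up
to a modest factor. With $q_*c\tf=2$, for instance, the limit on $\alpha$
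drops by $0.008$. Smaller cells reduce the glow by the square of their size in
units of $c\tf$, which is the diffractive averaging of
Ref.~\cite{ChenWenMa2014} at the wavelength of the created photons. In the
extreme case $q_*=2/\lP$, Eq.~\eqref{eq:rhosky} gives
\begin{equation}
  \sigma_t\leq\tP\left(\frac{\tf}{1.3\times10^{-28}\ {\rm s}}\right)^4
  \qquad(\tf\gg\tP).
\end{equation}
Even then, every $\alpha\leq1$ is excluded for $\tf<1.3\times10^{-28}$\,s, and
the holographic amplitude is excluded for $\tf<1.3\times10^{-23}$\,s.

\section*{Mathematical Notation}

\begin{table}[!htb]
\caption{Main symbols.}
\label{tab:notation}
\begin{ruledtabular}
\begin{tabular}{ll}
$\delta t,\ \sigma_t^2$ & arrival-time jitter and its variance\\
$u=t-\delta t$ & time warp\\
$w,\ \Sigma$ & $\ln u'$ and the Schwarzian derivative of $u$\\
$C,\ S,\ m_k$ & autocorrelation, spectrum, and spectral moments of the jitter\\
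$\tf$ & first lag at which $C=1/e$\\
$\sigma_\phi^2$ & phase variance, $\omega^2\sigma_t^2$\\
$n,\ n_{\rm vac}$ & photons per mode in the sky and in the glow\\
$\rho_{\rm sky},\ \rho_{\rm vac}$ & adopted ceiling on the background energy density, and that of the glow\\
$q_*$ & inverse size of the foam cells\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
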